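\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\cS{{\mathcal S}}
\newcommand\fB{{\mathfrak B}}
\newcommand\fR{{\mathfrak R}}
\newcommand\g{{\mathbf g}}
\newcommand\G{{\mathbf G}}
\newcommand\rb{{\mathbf r}}
\newcommand\ssm{\smallsetminus}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\term[1]{\textbf{\textit{#1}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{\bf Rational Parameter Rays for Cubic Polynomials:\\
A Short Proof of the Landing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landing Theorem of Bonifant and Milnor concerns the curve $\cS_p$ of
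cubic polynomials in which one critical point has period $p$. It asserts
that a parameter ray of rational angle lands, at a parabolic map when the
angle is co-periodic and at a Misiurewicz map otherwise. We give a short and
complete proof. The main difficulty is to keep a ray which is not co-periodic
away from parabolic maps. We show that if such a ray accumulated at a
parabolic map, then the Fatou coordinate of that map would have a bounded
entire right inverse, contradicting Liouville's Theorem.
\end{abstract}

\tableofcontents

\vspace{.5cm}
\noindent
{\bf Keywords:} cubic polynomials, landing of parameter rays, co-periodic
angles, Fatou coordinates, Misiurewicz maps.

\vspace{.2cm}
\noindent
{\bf Mathematics Subject Classification (2020):} 37F10, 37F20, 37F46.

\section{Introduction}\label{s-in}

Fix an integer $p\ge 1$, and consider the cubic polynomials
$$ F(z)~=~z^3-3a^2z+2a^3+v~, $$
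with critical points $a$ and $-a$. The pairs $(a,v)$ for which $a$ has exact
period $p$ form a closed algebraic curve $\cS_p\subset\C^2$. (See \cite{M2}.)
We call $-a$ the \term{free critical point}. Since
\begin{equation}\label{e-cocrit}
 F(z)-F(-a)~=~(z+a)^2(z-2a)~,
\end{equation}
it shares its image with the \term{co-critical point} $2a$. The maps for
which $-a$ escapes to infinity fill out finitely many escape regions, each
foliated by parameter rays. The Landing Theorem of Bonifant and Milnor
\cite{BM} describes the endpoint of every such ray of rational angle.

Much of the proof can follow the pattern set by Douady and Hubbard \cite{DH}
for the Mandelbrot set. The hard step is to show that a rational ray which is
not co-periodic cannot accumulate at a parabolic map. The argument offered
for this step in \cite{BM} appears to be incomplete. (See
Remark~\ref{R-BM}.) We will derive it from two short lemmas, using the
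theorems of Montel, Hurwitz, Jordan and Liouville, together with the Fatou
coordinate of one unperturbed map. No parabolic implosion, ray combinatorics
or hyperbolic geometry is needed. The limit taken in the first lemma belongs
to a circle of ideas due to Petersen and others. (Compare \cite{PR},
\cite{De}, \cite{PZ}, and see Remark~\ref{R-earlier}.)
\medskip

The material is arranged as follows. Section~\ref{s-rays} lists the classical
facts to be used, states the result (Theorem~\ref{T-main}), and treats the
case of a repelling landing point in the dynamic plane.
\smallskip

Section~\ref{s-half} contains the two lemmas. The first produces an invariant
half-plane which contains points of the free critical orbit. The second shows
that a parabolic basin with one critical point has no room for such a
half-plane.
\smallskip

Section~\ref{s-proof} assembles the proof and compares it with earlier work.

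\section{Rays and the Landing Theorem}\label{s-rays}

General references for the background are \cite{BH}, \cite{M1} and
\cite[\S3]{AK}. The Green's function
$\g_F(z)=\lim 3^{-k}\log^+|F^{\circ k}(z)|$ is continuous in $(F,z)$, and
vanishes exactly on the filled Julia set $K(F)$. It tends to infinity with
$z$, uniformly for $F$ in any compact set. The function
$$ \G(F)~=~\g_F(-a)~=~\g_F(2a) $$
is proper on $\cS_p$. Its zero set is the \term{connectedness locus}, and the
components of $\{\G>0\}$ are the \term{escape regions}.

Let $\fB_F$ be the B\"ottcher coordinate. The \term{dynamic ray} of angle
$\alpha\in\R/\Z$ is the gradient line of $\g_F$ on which $\fB_F$ has argument
$2\pi\alpha$. We write $\rb_F(\alpha,t)$ for its point of potential $\g_F=t$.
Followed inward, the ray continues through all potentials $t>0$, unless it
\term{crashes} into a critical point of $\g_F$, that is, into $-a$ or an
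iterated preimage of $-a$.

When $\G(F)>0$, one ray passes through $2a$. Its angle $\theta$ is the
\term{co-critical angle} of $F$, and the rays which crash into $-a$ are those
of angle $\theta\pm1/3$. The correspondence $F\mapsto\fB_F(2a)$ makes each
escape region a covering, of some finite degree $\mu$, of the exterior of the
unit disk \cite[Lemma~5.9]{M2}. A \term{parameter ray} of angle $\theta$ is a
lift of the radial line of argument $2\pi\theta$. It is parametrized by
$\G\in(0,\infty)$. (In \cite{BM} it is labeled by an angle $\phi$ with
$\mu\phi=\theta$, and the theorem is written out for $\mu=1$. Since $\phi$ is
rational exactly when $\theta$ is, working with $\theta$ covers every $\mu$.)

\begin{rem}[\bf The Slit Half-Plane]\label{R-slit}
The formula $\psi_F(t+2\pi i\alpha)=\rb_F(\alpha,t)$ defines the holomorphic
continuation of $w\mapsto\fB_F^{-1}(e^w)$ along rays. This map is one-to-one
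modulo $2\pi i$, and satisfies
$$ F\big(\psi_F(w)\big)=\psi_F(3w)~,\qquad \g_F\big(\psi_F(w)\big)=\re w~. $$
It is defined, and continuous in $(F,w)$, whenever $\re w>\G(F)$. (Compare
\cite[\S2.1]{PZ}.) If $F$ has co-critical angle $\theta$, then a ray can crash
only where some iterate of $F$ carries it onto a ray crashing into $-a$. Hence
$\psi_F$ is defined on the whole right half-plane $\HH$, except for the
\term{slits} made up of those points $t+2\pi i\alpha$ for which
\begin{equation}\label{e-slit}
 3^k\alpha\equiv\theta\pm1/3\pmod 1\qquad{\rm and}\qquad 3^k\,t\le\G(F)
 \qquad\hbox{for some }k\ge0~.
\end{equation}
\end{rem}

\begin{rem}[\bf Two Classical Theorems]\label{R-class}
We will quote the following facts about polynomials. Here a \term{parabolic
basin} is a periodic Fatou component whose points converge to a parabolic
orbit.
\begin{itemize}
\item[\bf(A)] If $K(F)$ is connected, then every rational dynamic ray lands on
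the Julia set. A ray of period $q$ lands at a fixed point of $F^{\circ q}$
which is either repelling or parabolic. In the parabolic case the multiplier
of $F^{\circ q}$ there is $+1$, and all rays and parabolic basins attached to
this point have period exactly $q$. (See \cite[\S18]{M1}.)

\item[\bf(B)] Every cycle of parabolic basins contains a critical point. If
$U$ is a parabolic basin for a polynomial $f$ with $f(U)=U$, then there is a
holomorphic \term{Fatou coordinate} $\Phi:U\to\C$ with $\Phi\circ f=\Phi+1$.
There is also an open \term{petal} $P\subset U$ which contains all but
finitely many points of each orbit in $U$, and which $\Phi$ maps
biholomorphically onto a right half-plane. (See \cite[\S10]{M1}.)
\end{itemize}
For $F\in\cS_p$ the point $a$ is periodic, so the critical point provided by
(B) must be $-a$.
\end{rem}

\begin{definition}[\bf Angles and Maps]\label{D-cp}
Following \cite{BM}, call $\theta$ \term{co-periodic}, of \term{co-period}
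$q$, if one of the angles $\theta\pm1/3$ has period $q$ under tripling. The
\term{ray period} of a parabolic orbit is the common period of the dynamic
rays landing on it. A map in $\cS_p$ is a \term{Misiurewicz map} if some
forward image of $-a$ is a repelling periodic point.
\end{definition}

\begin{theo}[\bf Landing Theorem]\label{T-main}
Let $\fR$ be a parameter ray of rational angle $\theta$ in any escape region
of $\cS_p$. Then $\fR$ lands at a single boundary point $F$ of this region.
\begin{description}
\item[Case 1.] If $\theta$ is co-periodic of co-period $q$, then $F$ has a
parabolic orbit of ray period $q$, which attracts the orbit of $-a$.

\item[Case 2.] Otherwise $F$ is a Misiurewicz map. Its dynamic ray of angle
$\theta$ lands at $2a$, while its two non-periodic rays of angle
$\theta\pm1/3$ land at $-a$. Every periodic $\theta$ falls under this case,
and for such $\theta$ the point $2a$ is periodic and repelling.
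\end{description}
\end{theo}

\noindent{\bf Notation for the proof.} Let $q$ be the eventual period of
$\theta$ under tripling, and put $\kappa=3^q$. Choose $m\ge1$ so that the
angle
$$ \beta~=~\kappa^m\,\theta $$
is periodic. If one of the angles $\theta\pm1/3$ is periodic, then it has
period $q$, and multiplying it by $\kappa^m$ shows that it equals $\beta$.
Thus
\begin{quote}\sf $\theta$ is co-periodic if and only if $\beta$ is one of the
angles $\theta\pm1/3$. The co-period is then $q$.\end{quote}

Let $F$ be any \term{accumulation point} of $\fR$, that is, any limit of maps
$F_n\in\fR$ with $\G_n=\G(F_n)\to0$. Then $\G(F)=0$, so $K(F)$ is connected.
Set $f=F^{\circ q}$. A subscript $n$ will refer to $F_n$, so that for example
$f_n=F_n^{\circ q}$. We have $2a_n=\rb_n(\theta,\G_n)$, and hence
\begin{equation}\label{e-orbit}
 f_n^{\circ m}(-a_n)~=~f_n^{\circ m}(2a_n)~=~\rb_n(\beta,\,\kappa^m\G_n)~.
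\end{equation}
By (A), the $\beta$ ray for $F$ lands at a fixed point $z_0$ of $f$, which is
either repelling or parabolic.

\begin{lem}[\bf The Repelling Case]\label{L-rep}
If $z_0$ is repelling, then $\theta$ is not co-periodic, and the $\theta$ ray
for $F$ lands at $2a$.
\end{lem}

\begin{proof}
(This is the stability argument of Douady and Hubbard. Compare
\cite[Lemma~B.1]{GM}.) Let $x$ be the landing point of the $\theta$ ray for
$F$, so that $f^{\circ m}(x)=z_0$. Let $C$ be any circle centered at $x$ which
is small enough that $z_0\notin f^{\circ m}(C)$. Choose a closed disk $D$
centered at $z_0$, disjoint from $f^{\circ m}(C)$, such that $f$ is univalent
near $D$ and maps the interior of $D$ over $D$. Finally choose $s>0$ so small
that $\rb_F(\beta,[s,\kappa s])$ lies in the interior of $D$, and
$\rb_F(\theta,s/\kappa^m)$ lies inside $C$. All of these conditions on $D$ and
$s$ persist for $F_n$ when $n$ is large. In particular $f_n$ has an inverse
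branch $h_n:D\to D$.

The branch $h_n$ preserves gradient lines of $\g_n$, divides potentials by
$\kappa$, and carries the upper end of the segment
$\rb_n(\beta,[s,\kappa s])$ to its lower end. The images of this segment under
the iterates of $h_n$ therefore continue the $\beta$ ray smoothly, within $D$,
down to potential zero. So this ray never crashes. Hence
$\beta\ne\theta\pm1/3$, and $\theta$ is not co-periodic.

It also follows that $f_n^{\circ m}$ maps the arc
$\rb_n(\theta,[\G_n,\,s/\kappa^m])$ into $D$, so that this arc cannot meet
$C$. Since its upper end lies inside $C$, so does its lower end $2a_n$.
Letting $n\to\infty$ and then shrinking $C$, we obtain $2a=x$.
\end{proof}

\section{Invariant Half-Planes}\label{s-half}

When $\theta$ is not co-periodic, the slits stay well away from the $\beta$
ray. If we magnify the slit half-plane around the point in
Equation~(\ref{e-orbit}), then they disappear in the limit.

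\begin{lem}[\bf Rescaling]\label{L-scale}
If $\theta$ is not co-periodic, then there is a holomorphic map
$\varphi:\HH\to K(F)$, either constant or univalent, such that
$$ \varphi(\kappa u)=f\big(\varphi(u)\big)\qquad{\it and}\qquad
 \varphi(1)=f^{\circ m}(-a)~. $$
\end{lem}

\begin{proof}
Let $\delta>0$ be the distance in $\R/\Z$ from the cycle of $\beta$ to the
two non-periodic angles $\theta\pm1/3$. If $t+2\pi i(\beta+y)$ lies on a slit
for $F_n$, then (\ref{e-slit}) gives $3^k|y|\ge\delta$ and $3^kt\le\G_n$ for
some $k$. Hence $|y|\ge\delta\,t/\G_n$. It follows that the map
$$ \varphi_n(u)~=~\psi_n\big(\kappa^m\G_n\,u+2\pi i\beta\big) $$
is defined throughout the sector $|\im u|<(2\pi\delta/\G_n)\,\re u$. As
$\G_n\to0$, these sectors exhaust $\HH$.

On any compact subset of $\HH$, the map $\varphi_n$ is one-to-one for large
$n$, since $\psi_n$ is one-to-one modulo $2\pi i$. Furthermore
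$\g_n(\varphi_n(u))=\kappa^m\G_n\re u$ tends uniformly to zero there, so the
$\varphi_n$ are uniformly bounded. By Montel's Theorem a subsequence converges
to a holomorphic map $\varphi:\HH\to K(F)$, and by Hurwitz's Theorem this limit
is constant or univalent. The two required equations are the limits of
$\varphi_n(\kappa u)=f_n(\varphi_n(u))$ and of (\ref{e-orbit}).
\end{proof}

The next statement concerns a single map, and has nothing to do with rays.

\begin{lem}[\bf Avoiding the Critical Orbit]\label{L-avoid}
Let $U=f(U)$ be a parabolic basin for a polynomial $f$, containing exactly one
critical point $c$. Let $\kappa>1$, and let $\varphi:\HH\to U$ be a univalent
map with $\varphi(\kappa u)=f(\varphi(u))$. Then $\varphi(1)$ does not belong
to the forward orbit of $c$.
\end{lem}

\begin{proof}
Take $\Phi$ and $P$ as in (B), normalized so that $\Phi(c)=0$. By a
\term{section} we mean a holomorphic right inverse of $\Phi$, defined on an
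open subset of $\C$.
\smallskip

{\bf Step 1. $\Phi$ is a covering map over $\C\ssm\Z$.} It suffices to find a
section over any given round disk $\Delta\subset\C\ssm\Z$, passing through any
given point $z\in\Phi^{-1}(\Delta)$. Choose $k$ so large that
$f^{\circ k}(z)\in P$ and $\Delta+k\subset\Phi(P)$. The critical values of the
proper map $f^{\circ k}:U\to U$ are $f(c),\dots,f^{\circ k}(c)$, and $\Phi$
takes integer values at these points. So none of them lies in the simply
connected set $(\Phi|_P)^{-1}(\Delta+k)$. On this set there is therefore an
inverse branch $h$ of $f^{\circ k}$ taking $f^{\circ k}(z)$ to $z$. The
required section is $\zeta\mapsto h\big((\Phi|_P)^{-1}(\zeta+k)\big)$.
\smallskip

{\bf Step 2. $\varphi$ yields a section.} The composition
$\chi=\Phi\circ\varphi$ satisfies $\chi(\kappa u)=\chi(u)+1$. It is univalent.
For if $\chi(u)=\chi(u')$, then for large $k$ the points $\varphi(\kappa^ku)$
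and $\varphi(\kappa^ku')$ lie in $P$ and have the same Fatou coordinate. Hence
they coincide, and $u=u'$. Thus $\sigma=\varphi\circ\chi^{-1}$ is a section
over the open set $\Sigma=\chi(\HH)$.
\smallskip

{\bf Step 3. Extending the section.} The image $\Gamma=\chi\big((0,\infty)\big)$
of the real axis is a simple curve. It tends to infinity at both ends, since
$\chi(\kappa^ku)=\chi(u)+k$ for all $k\in\Z$. By the Jordan Curve Theorem on
the sphere, $\C\ssm\Gamma$ consists of two simply connected regions $\Pi_1$
and $\Pi_2$, each with boundary $\Gamma$. The neighborhood $\Sigma$ of
$\Gamma$ meets both of them. But $\Sigma\ssm\Gamma$ has just two components,
the images of the two quadrants of $\HH$. Therefore each intersection
$\Sigma\cap\Pi_j$ is connected.

Now suppose that $\varphi(1)$ lies on the forward orbit of $c$. Then $\chi(1)$
is an integer, so $\Gamma$ passes through \emph{every} integer. Thus $\Pi_j$
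is a simply connected subset of $\C\ssm\Z$, and by Step~1 the section
$\sigma$ extends from $\Sigma\cap\Pi_j$ to all of $\Pi_j$. We obtain a section
over $\Sigma\cup\Pi_1\cup\Pi_2=\C$. This is a non-constant entire function
with values in the bounded set $U$, which contradicts Liouville's Theorem.
\end{proof}

\section{Completing the Proof}\label{s-proof}

\begin{proof}[{\bf Proof of Theorem \ref{T-main}}]
In the first two steps, $F$ is an arbitrary accumulation point of $\fR$.
\smallskip

{\bf Step 1. The co-periodic case.} By Lemma~\ref{L-rep} the point $z_0$
cannot be repelling, so it is parabolic. Its ray period is $q$, the period of
$\beta$, and by (B) its orbit attracts the orbit of $-a$.
\smallskip

{\bf Step 2. The remaining case.} Suppose that $\theta$ is not co-periodic. We
first show that $z_0$ is not parabolic. If it were, then by (A) and (B) the
point $-a$ would lie in a parabolic basin $U$ of period exactly $q$. The other
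$q-1$ basins in this cycle contain no critical point of $F$, so $-a$ is the
only critical point of $f$ in $U$. Take $\varphi$ from Lemma~\ref{L-scale}.
The point $\varphi(1)=f^{\circ m}(-a)$ lies in $U$, where $f$ has no fixed
point. Hence $\varphi(\kappa)\ne\varphi(1)$, and $\varphi$ is univalent. Its
image is then a connected open subset of $K(F)$ which meets $U$, and so is
contained in $U$. This contradicts Lemma~\ref{L-avoid}.

Thus $z_0$ is repelling, and by Lemma~\ref{L-rep} the $\theta$ ray lands at
$2a$. It follows that
$$ f^{\circ m}(-a)~=~f^{\circ m}(2a)~=~z_0~, $$
so $F$ is a Misiurewicz map. The three rays of angle $\theta$ and
$\theta\pm1/3$ have the same image under $F$. By (\ref{e-cocrit}), each of
them lands at $2a$ or at $-a$. Here $a\ne0$, since $2a$ belongs to the Julia
set and $a$ does not. Hence $F'(2a)=9a^2\ne0$, so $F$ is one-to-one near $2a$,
and only one of the three rays can land there. The two rays of angle
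$\theta\pm1/3$ therefore land at $-a$. They are non-periodic by
Definition~\ref{D-cp}.

If $\theta$ is periodic, then $\beta=\theta\ne\theta\pm1/3$. So $\theta$ is
not co-periodic, and $2a=z_0$ is a repelling periodic point.
\smallskip

{\bf Step 3. The ray lands.} Since $\G$ is proper, the accumulation points of
$\fR$ form a non-empty compact connected subset of the boundary of the escape
region. We have shown that all of them lie in the set $X\subset\cS_p$ defined
by one polynomial equation in $(a,v)$, namely
$$ {\rm discriminant}\big(f(z)-z\big)=0\qquad{\rm or}\qquad
 f^{\circ(m+1)}(2a)=f^{\circ m}(2a)~, $$
according as $\theta$ is co-periodic or not. For every map in $X$ the orbit of
$-a$ is bounded. (For the first equation this follows from (B), since a
multiple fixed point is parabolic.) Thus $X$ is a closed subset of the compact
connectedness locus. A compact algebraic subset of $\C^2$ is finite, so $\fR$
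has only one accumulation point.
\end{proof}

\begin{rem}[\bf The Argument of Bonifant and Milnor]\label{R-BM}
The outer frame of the proof above is that of \cite{BM}, which in turn follows
\cite{DH}. One studies a dynamic ray of the limit map, uses stability in the
repelling case, and concludes from the connectedness of the accumulation set.
The difference lies in the exclusion of parabolic limits. In Step~2 of their
proof, for a map $F$ on $\fR$ such that neither crashing ray is invariant, the
ray of angle $3^k\theta$ is said to land at $F^{\circ k}(-a)$. This is then
found to conflict with the escape of $-a$. However, that ray passes through
$F^{\circ k}(-a)$ at potential $3^k\G(F)$, rather than landing there, and no
conflict arises. For example if $\theta=0$, then neither crashing ray is
invariant, and the critical orbit escapes along the fixed ray of angle zero.
Section~\ref{s-half} takes the place of this step.
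\end{rem}

\begin{rem}[\bf Earlier Methods]\label{R-earlier}
For the Mandelbrot set, the corresponding theorem was first proved by Douady
and Hubbard \cite{DH}, using the perturbation theory of parabolic points.
Schleicher \cite{Sch} replaced this by a combinatorial study of periodic rays
and kneading sequences. Petersen and Ryd \cite{PR} gave an elementary analytic
proof, and Deniz \cite{De}, following ideas of Petersen, treated a
transcendental family by means of Carath\'eodory limits of pointed domains.

These last two papers are the closest in spirit to the present one. The idea
that periodic rays converge to invariant arcs, each surrounded by an invariant
half-plane in a parabolic basin, is not ours. For connected Julia sets it is
the Basic Structure Lemma of Petersen and Zakeri \cite{PZ}, who point to
related statements by Deniz and by Bonifant, Milnor and Sutherland.
Lemma~\ref{L-scale} is a version of this in which the half-plane is read off
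directly from the slits. Lemma~\ref{L-avoid} is the classical proof that a
parabolic basin contains a critical point, with the inverse of $\Phi$
continued from the curve $\Gamma$ rather than from a petal. We have not been
able to compare Section~\ref{s-half} in detail with \cite{PR} or with the last
section of \cite{De}, and we claim no priority for either lemma taken by
itself. The economy of the present proof is that one limit is taken, in one
case only. Nothing needs to be known about the ends of the limiting arc, the
boundary of $U$, or the behavior of the perturbed rays near the parabolic
point.
\end{rem}

\begin{thebibliography}{9999}

\bibitem[AK]{AK} M. Arfeux and J. Kiwi. {\it Irreducibility of periodic curves
in cubic polynomial moduli space.} Proc. London Math. Soc. {\bf 127} (2023)
792--835.

\bibitem[BM]{BM} A. Bonifant and J. Milnor. {\it Cubic polynomial maps with
periodic critical orbit, part III: tessellations and orbit portraits.}
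arXiv:2503.08868 (2025).

\bibitem[BH]{BH} B. Branner and J. H. Hubbard. {\it The iteration of cubic
polynomials, part I: the global topology of parameter space.} Acta Math.
{\bf 160} (1988) 143--206.

\bibitem[De]{De} A. Deniz. {\it Convergence of rays with rational argument in
hyperbolic components.} Nonlinearity {\bf 28} (2015) 3845--3871.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard. ``Exploring the Mandelbrot Set.
The Orsay Notes.'' Publ. Math. d'Orsay, 1984--85.

\bibitem[GM]{GM} L. Goldberg and J. Milnor. {\it Fixed points of polynomial
maps II: fixed point portraits.} Ann. Sci. \'Ecole Norm. Sup. {\bf 26} (1993)
51--98.

\bibitem[M1]{M1} J. Milnor. ``Dynamics in One Complex Variable.'' 3rd edition,
Princeton University Press, 2006.

\bibitem[M2]{M2} J. Milnor. {\it Cubic polynomial maps with periodic critical
orbit, part I.} In ``Complex Dynamics: Families and Friends,'' ed.
D. Schleicher, A K Peters (2009) 333--411.

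\bibitem[PR]{PR} C. L. Petersen and G. Ryd. {\it Convergence of rational rays
in parameter spaces.} In ``The Mandelbrot Set, Theme and Variations,'' London
Math. Soc. Lecture Note Series {\bf 274}, Cambridge University Press (2000)
161--172.

\bibitem[PZ]{PZ} C. L. Petersen and S. Zakeri. {\it Hausdorff limits of
external rays: the topological picture.} arXiv:2309.01027 (2023).

\bibitem[Sch]{Sch} D. Schleicher. {\it Rational parameter rays of the
Mandelbrot set.} Ast\'erisque {\bf 261} (2000) 405--443.

\end{thebibliography}
\end{document}
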